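\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}

\title{Recovery of both Lam\'e parameters from one displacement field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35R30; Secondary: 35Q74, 35N10.}
\keywords{Inverse problems, elastography, Lam\'e parameters, internal data}

\begin{document}

\begin{abstract}
Elastography infers the stiffness of tissue from displacements measured inside the body. We model the displacement by the time-harmonic isotropic elasticity system with smooth Lam\'e parameters $(\lambda,\mu)$. In dimension $n\ge3$ we show that, for an open dense set of boundary conditions, a single displacement field $u$ determines $\mu$, and that it determines $\lambda$ exactly when $\nabla\cdot u$ vanishes somewhere. The stability is Lipschitz with a finite loss of derivatives, and no boundary values of the parameters are needed. In the plane two generic fields suffice and one does not. For $C^{1,\alpha}$ parameters, $n+1$ generic fields give Lipschitz stability with the loss of one derivative.
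\end{abstract}

\maketitle

\section{Introduction}

A useful medical image needs both resolution and contrast, and one physical effect seldom supplies the two together. Ultrasound and magnetic resonance resolve fine structures, but they may respond in almost the same way to healthy and to diseased tissue. The stiffness of the two kinds of tissue, on the other hand, can be very different.

Hybrid methods couple two such effects and are inverted in two steps. In elastography the tissue is shaken at its boundary, and the first step records the interior displacement by a high-resolution modality. The second step converts this displacement into elastic parameters. We study the second step and ask how few displacement fields it requires.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary. Write $\e(u)=(\nabla u+\nabla u^T)/2$ and $\sigma(u)=\lambda(\nabla\cdot u)I+2\mu\e(u)$. The displacement at frequency $k\in\R$ solves
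\begin{equation}\label{sys}
Lu:=\nabla\cdot\sigma(u)+k^2u=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\p\Omega .
\end{equation}
We call $(\lambda,\mu)$ \emph{admissible} if $\mu>0$ and $n\lambda+2\mu>0$ on $\Ob$, and $g=0$ implies $u=0$. The internal data are the real solutions $H=(u^{(j)})_{1\le j\le J}$ with boundary values $(g^{(j)})$. We write $\tilde H=(\tilde u^{(j)})$ for any weak solutions of the equation $\tilde L\tilde u=0$ with a second pair of bounded coefficients $(\tilde\lambda,\tilde\mu)$. Norms are taken over $\Omega$ unless another set is shown.

The main theorem of Lai \cite{Lai} concerns $n=2,3$ and $(\lambda,\mu)\in C^7\times C^9$, with $\mu$ known on $\p\Omega$. It gives uniqueness and the estimate $\|\lambda-\tilde\lambda\|_{C^0}+\|\mu-\tilde\mu\|_{C^0}\le C\|H-\tilde H\|_{C^2}$ for some $J\ge3n+1$ and an open set of boundary data, built from complex geometrical optics solutions. Bal, Bellis, Imperiale and Monard \cite{BBIM} use two fields, provided that $(\nabla\cdot u^{(1)})\e(u^{(2)})-(\nabla\cdot u^{(2)})\e(u^{(1)})$ is invertible. For variable coefficients this condition is only known to be attainable locally. Other conditional estimates, in general modulo a kernel, are in \cite{WS,BKS}. For the incompressible system in $\R^3$, Ammari, Waters and Zhang \cite{AWZ} remove the pressure by taking a curl. The resulting equation for $\mu$ is not elliptic, so they add a second field, assume ellipticity, and obtain stability modulo a finite-dimensional space. Di Fazio, Francini, Raciti and Vessella \cite{DFRV} recover $\mu$ from one field when $\lambda$ is known. When the pressure is unknown, particular single fields can leave arbitrary functions undetermined \cite{BG,ABOH}.

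Our main result is that, for $n\ge3$, such fields are exceptional. Put $N=(n+1)(3n+1)+1$. The theorems are stated for $k\ne0$, and Remark \ref{static} covers $k=0$.

\begin{theorem}\label{T1}
Let $n\ge3$, $k\neq0$, and let $(\lambda,\mu)\in C^\infty(\Ob)^2$ be admissible. There is an open dense set $G\subset C^\infty(\p\Omega;\R^n)$ such that the solution $u$ with boundary value $g\in G$ has the following properties.
\begin{enumerate}
\item If $u$ also solves the equation with $\tilde\lambda,\tilde\mu\in L^\infty(\Omega)$, then $\tilde\mu=\mu$. If $\nabla\cdot u$ has a zero in $\Ob$, then also $\tilde\lambda=\lambda$. If it has none, the possible $\tilde\lambda$ are exactly $\lambda+s/(\nabla\cdot u)$, $s\in\R$.
\item Suppose that $\nabla\cdot u$ has a zero. If $\|(\tilde\lambda,\tilde\mu)\|_{C^{N-1}}\le M$ and $\tilde u\in C^N(\Ob)$, then
\begin{equation}\label{main}
\|\lambda-\tilde\lambda\|_{C^0}+\|\mu-\tilde\mu\|_{C^1}\le C\|u-\tilde u\|_{C^N}.
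\end{equation}
If $\Omega'\Subset\Omega$, $\|(\tilde\lambda,\tilde\mu)\|_{C^2}\le M$ and $\tilde u\in H^3(\Omega)$, then
\begin{equation}\label{int}
\|\mu-\tilde\mu\|_{L^2(\Omega')}\le C\|u-\tilde u\|_{H^2},\qquad
\|\lambda-\tilde\lambda\|_{L^2(\Omega')}\le C\|u-\tilde u\|_{H^3}.
\end{equation}
The bounds for $\mu-\tilde\mu$ hold even if $\nabla\cdot u$ has no zero.
\end{enumerate}
The $g\in G$ for which $\nabla\cdot u$ has a zero form a nonempty open set. Its closure contains every smooth $g$ with $\int_{\p\Omega}g\cdot\nu=0$.
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge2$, $k\ne0$, and let $(\lambda,\mu)$ be smooth and admissible. For an open dense set of pairs $(g^{(1)},g^{(2)})$ of smooth boundary data, $H$ determines $(\lambda,\mu)$ among all bounded pairs, and \eqref{main} holds with $\|H-\tilde H\|_{C^N}$ on the right.

If $n=2$, there is a nonempty open set of smooth $g$ for which the single field $u$ does not determine $\mu$ among smooth admissible pairs.
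\end{theorem}

With a few more fields we can weaken both the regularity assumption and the norm on the data.

\begin{theorem}\label{T3}
Let $n\ge2$, $k\ne0$, $0<\alpha<1$, and let $(\lambda,\mu)\in C^{1,\alpha}(\Ob)^2$ be admissible. Let $J=n+1$. For an open dense set of boundary data in $C^{2,\alpha}(\p\Omega;\R^n)^J$,
\begin{align}
\|\lambda-\tilde\lambda\|_{C^1}+\|\mu-\tilde\mu\|_{C^1}&\le C\|H-\tilde H\|_{C^2}&&\text{if }\|(\tilde\lambda,\tilde\mu)\|_{C^1}\le M,\ \tilde H\in C^2(\Ob),\label{r1}\\
\|\lambda-\tilde\lambda\|_{L^2}+\|\mu-\tilde\mu\|_{L^2}&\le C\|H-\tilde H\|_{H^1}&&\text{if }\|(\tilde\lambda,\tilde\mu)\|_{L^\infty}\le M.\label{r2}
\end{align}
If $J\le n$ and $M>\|(\lambda,\mu)\|_{L^\infty}$, then \eqref{r2} fails on a nonempty open set of boundary data.
\end{theorem}

\begin{remark}\label{static}
For $k=0$ a common constant factor in $(\lambda,\mu)$ is invisible. Fix $0\le\chi\in C_c^\infty(\Omega)$, $\chi\not\equiv0$, and set
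\[
c=1\ \text{ if }k\ne0,\qquad c=\textstyle\int\chi\tilde\mu\big/\int\chi\mu\ \text{ if }k=0 .
\]
We prove the three theorems for every $k$, with $(\tilde\lambda,\tilde\mu)$ compared to $(c\lambda,c\mu)$. If $\mu(x_*)=\tilde\mu(x_*)$ at one point $x_*\in\Ob$, then $|c-1|\mu(x_*)\le\|c\mu-\tilde\mu\|_{C^0}$, so \eqref{main} and \eqref{r1} hold as written. Thus Theorem \ref{T3} also strengthens the estimate of \cite{Lai} in the static case.
\end{remark}

As in \cite{Lai}, the sets of boundary data depend on $(\lambda,\mu)$. The constants depend on $\Omega,\Omega',k,\lambda,\mu,M$ and the boundary data, and they are not explicit. We do not claim that $N$ is optimal.

We start from the curl equation of \cite{AWZ}. Its principal symbol always has real zeros, but we show that for generic solutions the iterated Poisson brackets of its components have no common complex zero. The equation is then of finite type, and a count of Taylor coefficients removes its kernel. This is in the spirit of Gromov's algebraic solvability of generic underdetermined operators \cite[\S2.3.8]{Gr}, although here the coefficients are constrained by \eqref{sys}. Runge approximation was used in elastography in \cite{BBIM,BMU}, and combining it with a dimension count is an idea of Alberti and Capdeboscq \cite{AC}. Theorem \ref{T3} applies that idea to the gradient system of \cite{BBIM,BKS}.

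Section \ref{S2} constructs the solutions we need and studies the reduced system for $\mu$. The plane is treated in Section \ref{S3} and higher dimensions in Section \ref{S4}. Section \ref{S5} proves Theorem \ref{T3}.

\section{Generic solutions of the elasticity system}\label{S2}

Let $\cS$ be the space of real solutions of $Lu=0$ in $C^\infty(\Ob)$; in Section \ref{S5} we use $C^{2,\alpha}(\Ob)$ instead. By elliptic regularity, $g\mapsto u$ is a topological isomorphism onto $\cS$, so we may prove openness and density in $\cS^J$. A complex solution is an element of $\cS+i\cS$. The dot product on $\C^n$ is bilinear.

\subsection{Solutions with prescribed jets}

We use the following consequence of \cite{LNUW}. If $\mu$ is Lipschitz, $\lambda$ is bounded, and $\mu$ and $\lambda+2\mu$ have positive lower bounds, then a solution of $Lu=0$ on a connected open set which vanishes on a ball vanishes identically.

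\begin{lemma}\label{jets}
Let $r\ge2$, $\lambda,\mu\in C^{r-1,\alpha}(\Ob)$ and $x_0\in\Ob$. Let $p$ be a polynomial vector field such that $Lp$ and its derivatives of order at most $r-2$ vanish at $x_0$. Then some solution $v\in C^{r,\alpha}(\Ob)$ has the same $r$-jet at $x_0$ as $p$. If $\lambda,\mu$ are smooth, $v$ can be taken smooth.
\end{lemma}

\begin{proof}
Extend $\lambda,\mu$ to $\R^n$, keeping their regularity and the inequalities, and let $B\supset\Ob$ be an open ball. For small $\delta$ solve $Lw_\delta=-Lp$ in $B_\delta=B_\delta(x_0)$ with zero boundary values. Rescaled Schauder estimates give $|\p^\beta w_\delta(x_0)|\le C\delta^{r+\alpha-|\beta|}$ for $|\beta|\le r$. So the $r$-jets of the local solutions $p+w_\delta$ tend to that of $p$.

Next we recall the Lax--Malgrange argument that $H^1(B)$ solutions are $L^2(B_\delta)$-dense among $H^1(B_\delta)$ solutions. Let $f\in L^2(B_\delta)$, extended by zero, be orthogonal to all solutions in $B$. It is orthogonal to the finite-dimensional Dirichlet kernel $\mathcal K$ of $L$ in $B$, so $Lw=f$ for some $w\in H^2\cap H^1_0(B)$. By Green's formula, $\sigma(w)\nu$ annihilates the traces of all solutions. These traces form the annihilator of $\{\sigma(z)\nu:z\in\mathcal K\}$. After subtracting an element of $\mathcal K$ from $w$, we therefore have $\sigma(w)\nu=0$ on $\p B$. Extension by zero and unique continuation give $w=0$ outside $B_\delta$. Hence $w\in H^2_0(B_\delta)$, and $f=Lw$ is orthogonal to all solutions in $B_\delta$.

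By interior estimates, the $r$-jet of $p$ is a limit of $r$-jets of solutions in $B$. Those jets form a finite-dimensional vector space, which is closed.
\end{proof}

Take $x_0=0$ and let $L_0=\mu(0)\Delta+(\lambda+\mu)(0)\nabla\nabla\cdot$. The fields $x_l^2e_i$, $i\ne l$, are divergence free, and $L(x_l^2e_i)(0)=2\mu(0)e_i$. Lemma \ref{jets} therefore gives:
\begin{enumerate}
\item[(J1)] The values of $v$, $\nabla v$ and $\nabla(\nabla\cdot v)$ at $x_0$ can be prescribed arbitrarily for $v\in\cS$.
\item[(J2)] If the coefficients are smooth and $h$ is a real or complex homogeneous polynomial field of degree $m\ge2$ with $L_0h=0$, there is a solution $v=h+O(|x|^{m+1})$.
\end{enumerate}
Also, a polynomial in the jet of $H$ at a fixed point which is nonzero for one $H\in\cS^J$ is nonzero on an open dense set, as one sees by restricting it to lines. For conditions imposed at all points we use the next lemma.

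\begin{lemma}\label{gen}
Let $X$ be a compact $d$-dimensional manifold, possibly with boundary. Let $\mathcal O\subset\cS^J$ be open and $Z\subset X\times\mathcal O$ relatively closed. Suppose that near each point of $Z$ there is a map $F$ into $\R^{d+1}$ which vanishes on $Z$, is $C^1$ when $H$ is restricted to finite-dimensional affine subspaces, and has surjective derivative in $H$ at that point. Then $\{H:Z\cap(X\times\{H\})=\emptyset\}$ is open and dense in $\mathcal O$.
\end{lemma}

\begin{proof}
Openness follows from the compactness of $X$. Fix $H$. By compactness there are a finite-dimensional space $E\subset\cS^J$ and finitely many maps $F$, each a submersion on an open subset of $X\times(H+E)$, such that these subsets cover $Z\cap(X\times\{H+V\})$ for all small $V\in E$. The zero set of each $F$ lies in a $C^1$ manifold of dimension $\dim E-1$. Its projection to $H+E$ has measure zero.
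\end{proof}

\subsection{The reduced system}\label{red}

Put $a=c\lambda-\tilde\lambda$ and $b=c\mu-\tilde\mu$. Subtracting the equations for $u$ and $\tilde u$ gives
\begin{equation}\label{diff}
\nabla(a\,\nabla\cdot u)+2\nabla\cdot(b\,\e(u))=R,\qquad R:=\tilde L(\tilde u-u).
\end{equation}
For a vector field $Y$ let $(dY)_{il}=\p_iY_l-\p_lY_i$, and define
\[
P_ub=d\big(\nabla\cdot(b\,\e(u))\big).
\]
Then $2P_ub=dR$, an equation which does not contain $a$. For any solution $v$ and any smooth $\beta$ we have $\nabla\cdot(\beta\sigma(v))=\sigma(v)\nabla\beta-k^2\beta v$, and so
\begin{equation}\label{beta}
2P_v(\beta\mu)=d\big(\sigma(v)\nabla\beta-k^2\beta v\big).
\end{equation}

In the rest of this section the coefficients are smooth, and
\[
J=2\ \text{ if }n=2,\qquad J=1\ \text{ if }n\ge3 .
\]
Let $P_H=(P_{u^{(j)}})_j$, and let $\cN_H$ be its kernel in $C^\infty(\Ob)$. By \eqref{beta}, $\cN_H$ contains the space $\cN^0$ defined as $\{0\}$ if $k\ne0$ and as $\R\mu$ if $k=0$. We call a function $f$ \emph{normalized} if $k\neq0$, or if $k=0$ and $\int\chi f=0$. The function $b$ above is normalized.

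Replacing $\p$ by $\xi$, the principal symbols of the components of $P_H$ are
\[
\xi_i\big(\e(u^{(j)})\xi\big)_l-\xi_l\big(\e(u^{(j)})\xi\big)_i .
\]
They all vanish at $\xi\ne0$ exactly when $\xi$ is an eigenvector of every strain. Let $\{p,q\}=\nabla_\xi p\cdot\nabla_xq-\nabla_xp\cdot\nabla_\xi q$. Let $\cB$ be the finite set of iterated brackets $\{q_m,\{\dots,\{q_1,q_0\}\dots\}\}$ of these symbols with $0\le m\le3n$. Such a bracket is a form of degree $m+2$ in $\xi$. Define the open set
\[
\cU=\{H\in\cS^J:\text{the elements of $\cB$ have no common zero in }\Ob\times(\C^n\setminus0)\},
\]
and put $D=n(3n+1)+1$ and $\ell=D+3n-2=N-3$.

\begin{lemma}\label{ft}
Let $H\in\cU$. For every integer $s\ge0$ and $f\in C^{\ell+2+s}(\Ob)$,
\begin{equation}\label{apr}
\|f\|_{C^{D+s}}\le C_s\big(\|P_Hf\|_{C^{\ell+s}}+\|f\|_{L^2}\big).
\end{equation}
The constants are uniform along sequences converging in $\cU$. The space $\cN_H$ is finite-dimensional and contains every distribution solution of $P_Hf=0$ in $\Omega$. An element of $\cN_H$ which vanishes on a ball is zero. The last term in \eqref{apr} can be dropped on any $L^2$-closed subspace which meets $\cN_H$ only in $0$.
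\end{lemma}

\begin{proof}
Forms of degree at most $d$ in $n$ variables with no common zero in $\C^n\setminus0$ generate all forms of degree $n(d-1)+1$. This is Macaulay's bound: after multiplying by monomials we may assume that all degrees equal $d$; then $n$ generic linear combinations form a regular sequence, and the quotient has Hilbert series $(1+T+\dots+T^{d-1})^n$.

Take $d=3n+2$. For each $x\in\Ob$, the real linear map $T_x:(c_p)_{p\in\cB}\mapsto\sum c_p\,p(x,\cdot)$, where $c_p$ is a form of degree $D-\deg p$, is onto the forms of degree $D$. Its right inverse $T_x^*(T_xT_x^*)^{-1}$ is smooth in $x$ and depends continuously on $H$. A bracket of degree $m+2$ is the principal symbol of the corresponding iterated commutator of components of $P_H$. That commutator has the form $AP_H$ with $A$ of order at most $2m$. Hence, for $|\gamma|=D$,
\begin{equation}\label{prol}
\p^\gamma=\sum_{|\beta|<D}c_{\gamma\beta}(x)\p^\beta+A_\gamma(x,\p)P_H ,
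\end{equation}
where all coefficients are smooth on $\Ob$ and $A_\gamma$ has order at most $\max_m(D-m-2+2m)=\ell$. Differentiating \eqref{prol} and absorbing $\|f\|_{C^{D+s-1}}$ by interpolation gives \eqref{apr}. The Arzel\`a--Ascoli theorem then gives $\dim\cN_H<\infty$ and, by the usual contradiction argument, the last assertion.

If $P_Hf=0$, then by \eqref{prol} the vector $W=(\p^\beta f)_{|\beta|<D}$ satisfies $\p_iW=M_iW$ with matrices $M_i\in C^\infty(\Ob)$. Thus $W$ is smooth in $\Omega$. Any two points of $\Omega$ are joined by a path of uniformly bounded length. So Gronwall's inequality shows that $W$ and all its derivatives are bounded, and that $W\equiv0$ if $W$ vanishes at one point.
\end{proof}

Our aim is to show that the set
\[
\cG=\{H\in\cU:\cN_H=\cN^0\}
\]
is open and dense. We first record what this gives.

\begin{lemma}\label{stab}
Let $H\in\cG$. If $\tilde H=H$, then $b=0$. Under the respective hypotheses of \eqref{main} and \eqref{int},
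\[
\|b\|_{C^1}\le C\|H-\tilde H\|_{C^N},\qquad \|b\|_{H^s(\Omega')}\le C\|H-\tilde H\|_{H^{s+2}}\quad(s=0,1).
\]
\end{lemma}

\begin{proof}
The first two claims follow from Lemma \ref{ft}, since $b$ is normalized and $2P_Hb=dR$. For the third it suffices, by density, to prove $\|f\|_{H^s(\Omega')}\le C\|P_Hf\|_{H^{s-1}}$ for smooth normalized $f$.

Ne\v cas' inequality \cite{Ne} states that, for integers $m\ge0$,
\begin{equation}\label{necas}
\|W\|_{H^{-m}}\le C\big(\|\nabla W\|_{H^{-m-1}}+\|W\|_{H^{-m-1}}\big).
\end{equation}
For $W=(\p^\beta f)_{|\beta|<D}$, \eqref{prol} then gives $\|W\|_{H^{-\ell}}\le C(\|P_Hf\|_{H^{-1}}+\|W\|_{H^{-\ell-1}})$. The embedding $H^{-\ell}\subset H^{-\ell-1}$ is compact, and the only normalized distribution solution is $0$. Therefore
\begin{equation}\label{weak}
\|f\|_{H^{-\ell}}\le C\|P_Hf\|_{H^{-1}}.
\end{equation}

We now use the subelliptic estimate of Kohn and Bolley--Camus--Nourrigat \cite{Ko,BCN}. Let $X_i$ be finitely many properly supported classical pseudodifferential operators of order one in $\Omega$ with real principal symbols. Suppose that the iterated brackets of these symbols, up to a fixed length, have no common zero in $\Omega\times(\R^n\setminus0)$. Then there is $\delta>0$ such that
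\[
\|\phi\|_{H^{r+\delta}}\le C\Big(\sum_i\|X_i\phi\|_{H^r}+\|\phi\|_{H^r}\Big)
\]
for every real $r$ and all smooth $\phi$ supported in a fixed compact set.

Let the $X_i$ be the components of $P_H$ composed with an operator of principal symbol $|\xi|^{-1}$. By the Leibniz rule, multiplying the symbols by a nonvanishing function does not change the ideal generated by the brackets up to a given length. So the hypothesis holds. If $\psi,\psi'\in C_c^\infty(\Omega)$ and $\psi'=1$ near $\operatorname{supp}\psi$, then $[P_H,\psi]$ has order one, and we obtain
\[
\|\psi f\|_{H^{r+\delta}}\le C\big(\|\psi'P_Hf\|_{H^{r-1}}+\|\psi'f\|_{H^r}\big).
\]
Apply this with nested cutoffs for $r=s,s-\delta,\dots$ until $r\le-\ell$, and use \eqref{weak}.
\end{proof}

\subsection{Two criteria for density}

Call $(x_0,\xi_0,H)$ \emph{bad} if $x_0\in\Ob$, $\xi_0$ is a unit vector in $\C^n$, and all elements of $\cB$ vanish at $(x_0,\xi_0)$. Then $\e(u^{(j)})(x_0)\xi_0=\kappa^{(j)}\xi_0$ with real $\kappa^{(j)}$. Fix $y\in\C^n$ with $y\cdot\xi_0=1$. For $i=1,2$ choose an index $j_i$ and $z_i\in\C^n$ with $z_i\cdot\xi_0=0$, and set
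\[
q_i(x,\xi)=(y\cdot\xi)\,z_i\cdot\e(u^{(j_i)})\xi-(z_i\cdot\xi)\,y\cdot\e(u^{(j_i)})\xi .
\]
These are linear combinations of the principal symbols of $P_H$, and
\[
q_i(x,\xi_0)=z_i\cdot\e(u^{(j_i)})(x)\xi_0,\qquad
w_i:=\nabla_\xi q_i(x_0,\xi_0)=\big(\e(u^{(j_i)})(x_0)-\kappa^{(j_i)}\big)z_i .
\]
For a tuple $V=(v^{(j)})$ of solutions and $m\ge1$, write $\p_w=w\cdot\nabla_x$ and define
\[
\Lambda_m(V)=\p_{w_1}^{m-1}\Big(\p_{w_1}\big(z_2\cdot\e(v^{(j_2)})\xi_0\big)-\p_{w_2}\big(z_1\cdot\e(v^{(j_1)})\xi_0\big)\Big)(x_0).
\]

\begin{lemma}\label{crit1}
Consider the bad triples at which some $\e(u^{(j)})(x_0)$ is not a multiple of $I$. Suppose that at each of them $j_i,z_i$ can be chosen so that, for every $1\le m\le3n$, some complex tuple $V=O(|x-x_0|^{m+1})$ has $\Lambda_m(V)\ne0$. Then $\cU$ is dense.
\end{lemma}

\begin{proof}
The traceless parts of the strains have $J(n(n+1)/2-1)\ge n+1$ independent entries. By (J1) and Lemma \ref{gen}, they have no common zero in $\Ob$ when $H$ lies in an open dense set $\mathcal O$.

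Take a bad triple with $H\in\mathcal O$, and let $F_0=q_2$ and $F_m=\{q_1,F_{m-1}\}$. Keeping $y,z_i$ fixed, regard $F_m$ as a function of $(x,\xi,H)$. For $m\le3n$ it is a linear combination of elements of $\cB$, so it vanishes on all bad triples. It is a sum of products of derivatives of $q_1,q_2$, and each product contains $m$ derivatives in $x$ in total. By induction on $m\ge1$, the products in which all of these fall on one factor add up at $(x_0,\xi_0)$ to
\[
\p_{w_1}^{m-1}(\p_{w_1}q_2-\p_{w_2}q_1).
\]
Hence, if $V=O(|x-x_0|^{m+1})$, replacing $H$ by $H+sV$ leaves $F_1,\dots,F_{m-1}$ unchanged at $(x_0,\xi_0)$ and adds $s\Lambda_m(V)$ to $F_m$.

Taking real or imaginary parts, we find such real tuples $V_m$ with $\Lambda_m(V_m)\ne0$. Put $c_m=\overline{\Lambda_m(V_m)}$. The derivative of $F=(\Re\,c_mF_m)_{1\le m\le3n}$ in the directions $V_1,\dots,V_{3n}$ is triangular and invertible. Apply Lemma \ref{gen} with $X=\Ob\times S^{2n-1}$, of dimension $3n-1$.
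\end{proof}

Call $H$ \emph{nondegenerate} at $x$ if $du^{(1)}(x)\ne0$ and
\begin{itemize}
\item for $n=2$, the traceless parts of the two strains at $x$ are linearly independent;
\item for $n\ge3$, the strain at $x$ has simple eigenvalues.
\end{itemize}
For fixed $x$ this is an open dense condition, by (J1).

\begin{lemma}\label{crit2}
The set $\cG$ is open. If it is not dense in $\cU$, there are $H\in\cU$, $f_0\in\cN_H$ and $x_0\in\Omega$ such that $H$ is nondegenerate at $x_0$, the vector $\eta=\nabla(f_0/\mu)(x_0)$ is nonzero, and there is a linear map $f:\cS^J\to C^\infty(\Ob)$ with
\begin{equation}\label{range}
P_Hf(V)=-P_Vf_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $H_\nu\to H$ in $\cU$. By \eqref{apr}, $L^2$-orthonormal systems in $\cN_{H_\nu}$ converge in $C^\infty$, along a subsequence, to orthonormal systems in $\cN_H$. So $\dim\cN_H$ is upper semicontinuous, and $\cG$ is open.

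Suppose that a nonempty open subset of $\cU$ misses $\cG$. The part of it where $\dim\cN_H$ is smallest is open. Choose $H$ in this part which is nondegenerate on some ball in $\Omega$, and choose $f_0\in\cN_H\setminus\cN^0$. Suppose that $f_0=s\mu$ on the ball for a constant $s$. Then \eqref{beta} gives $sk^2du^{(1)}=0$ there, so $s\mu\in\cN^0$. By Lemma \ref{ft}, $f_0=s\mu$ everywhere, a contradiction. Hence $\eta\neq0$ at some point $x_0$ of the ball.

Given $V$, let $H_\nu=H+V/\nu$. Since $\dim\cN_{H_\nu}=\dim\cN_H$ for large $\nu$, along a subsequence there are $f_\nu\in\cN_{H_\nu}$ converging to $f_0$ in $C^\infty$. As $P_H$ is linear in $H$,
\[
P_H(\nu f_\nu)=-P_Vf_\nu\longrightarrow-P_Vf_0 .
\]
By the last assertion of Lemma \ref{ft}, the projections of $\nu f_\nu$ onto $\cN_H^\perp$ converge in $C^\infty$. The limit $f(V)$ is the unique solution of \eqref{range} in $\cN_H^\perp$, and it is therefore linear in $V$.
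\end{proof}

We extend $f$ linearly to complex tuples and use \eqref{range} through Taylor expansion at $x_0=0$. Let $P^0$ be the principal part of $P_H$ frozen at $0$, and let $\sigma_0$ be the stress with frozen coefficients. If $\phi=\phi_j+O(|x|^{j+1})$ and $v=h+O(|x|^{m+1})$, with $\phi_j$ and $h$ homogeneous of degrees $j,m\ge2$, then the definition of $P_H$ and \eqref{beta} give
\begin{equation}\label{lead}
P_H\phi=P^0\phi_j+O(|x|^{j-1}),\qquad 2P_vf_0=d\big(\sigma_0(h)\eta\big)+O(|x|^{m-1}).
\end{equation}

\section{Recovery of the Lam\'e parameters in the two-dimensional case}\label{S3}

\subsection{Recovery of $\mu$ in 2D}
Here $n=J=2$, and we identify $dY$ with the scalar $(dY)_{12}$. Put $\zeta=(1,i)$. Note that $\zeta\cdot w\ne0$ whenever $w$ is a nonzero multiple of a real vector.

\begin{theorem}\label{G2}
For $n=2$ the set $\cG$ is open and dense in $\cS^2$.
\end{theorem}

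\begin{proof}
We first verify the hypothesis of Lemma \ref{crit1}. Take a bad triple with $x_0=0$ and, after relabelling, with $\e(u^{(1)})(0)$ not scalar. Then $\xi_0$ is a multiple of one real eigenvector of this matrix. Let $z_1=z_2$ be the other one, and let $j_1=1$, $j_2=2$. Then $w_1$ is real and nonzero. By (J2) there is a solution $v=(\zeta\cdot x)^{m+1}\zeta+O(|x|^{m+2})$, and
\[
\Lambda_m(0,v)=(m+1)!\,(\zeta\cdot w_1)^m(\zeta\cdot z_1)(\zeta\cdot\xi_0)\ne0 .
\]
So $\cU$ is dense.

Suppose that $\cG$ is not dense, and take $H,f_0,\eta$ from Lemma \ref{crit2}, with $x_0=0$. Then $P^0=(q^{(1)}(\p),q^{(2)}(\p))$, where
\[
q^{(j)}(\xi)=\e^{(j)}_{12}(\xi_1^2-\xi_2^2)+(\e^{(j)}_{22}-\e^{(j)}_{11})\xi_1\xi_2,\qquad \e^{(j)}=\e(u^{(j)})(0).
\]
By nondegeneracy, $q^{(1)}(\zeta)\neq0$, and the two forms span the same space as $\xi_1^2-\xi_2^2$ and $\xi_1\xi_2$. They therefore generate all cubic forms, so $P^0$ is injective on homogeneous polynomials of each degree $j\ge3$.

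With $\lambda,\mu$ evaluated at $0$, set
\[
h_m=(\zeta\cdot x)^m\bar\zeta+\gamma_m(\bar\zeta\cdot x)(\zeta\cdot x)^{m-1}\zeta,\qquad \gamma_m=-\frac{m(\lambda+\mu)}{\lambda+3\mu}\ne0 .
\]
Then $\nabla\cdot h_m=2(m+\gamma_m)(\zeta\cdot x)^{m-1}$ and $dh_m=-2i(m-\gamma_m)(\zeta\cdot x)^{m-1}$. It follows that $L_0h_m=0$ and
\begin{equation}\label{2d}
d\big(\sigma_0(h_m)\eta\big)=\lambda\,d\big((\nabla\cdot h_m)\eta\big)+\mu\,\p_\eta dh_m=8i\mu\gamma_m(m-1)(\zeta\cdot\eta)(\zeta\cdot x)^{m-2}.
\end{equation}

Choose seven solutions with leading terms $h_4,\dots,h_{10}$. The $2$-jet of a function has six entries. Hence, for some nontrivial combination $v$ of these solutions, $\phi=f(0,v)$ has zero $2$-jet at $0$. We may assume that the leading term of $v$ is $h_m$, with $4\le m\le10$.

By \eqref{range} and \eqref{lead}, a nonzero leading term of $\phi$ of degree $3\le j<m$ would be annihilated by $P^0$, which is impossible. So $\phi=\phi_m+O(|x|^{m+1})$, where $\phi_m$ may be zero, and
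\[
q^{(1)}(\p)\phi_m=0,\qquad 2q^{(2)}(\p)\phi_m=-d\big(\sigma_0(h_m)\eta\big).
\]
Apply $q^{(1)}(\p)$ to the second equation. The left side becomes zero. By \eqref{2d}, the right side becomes a nonzero multiple of $q^{(1)}(\zeta)(\zeta\cdot x)^{m-4}$. This is a contradiction.
\end{proof}

Lemma \ref{stab} now gives uniqueness and stability for $\mu$.

\subsection{Recovery of $\lambda$ in 2D}\label{lam}
The arguments of this subsection work for every $n\ge2$. Call $u\in\cS$ \emph{regular} if $0$ is a regular value of $t=\nabla\cdot u$ on $\Ob$ and also of $t|_{\p\Omega}$.

\begin{lemma}\label{div}
Regular solutions form an open dense subset of $\cS$. If $u$ is regular, then $\|a\|_{C^0}\le C\|at\|_{C^1}$ for all $a\in C^1(\Ob)$. Moreover $\{t=0\}$ has measure zero, and if it is nonempty then $t$ changes sign in $\Omega$.
\end{lemma}

\begin{proof}
The first claim follows from (J1) and Lemma \ref{gen}, applied to $(t,\nabla t)$ on $\Ob$ and to $t$ with its tangential gradient on $\p\Omega$.

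For regular $u$, a partition of unity gives a smooth vector field $Y$, tangent to $\p\Omega$, with $Y\cdot\nabla t=1$ on a set $\{|t|\le\delta\}$. Its flow preserves $\Ob$ and carries a point $x$ of this set to a zero of $t$ in time $-t(x)$. Hence $|(at)(x)|\le C|t(x)|\,\|\nabla(at)\|_{C^0}$. This bounds $a$ on $\{0<|t|\le\delta\}$, and on $\{t=0\}$ by continuity. On $\{|t|\geq\delta\}$ the bound is immediate. Flowing from a zero in both directions shows that $t$ changes sign.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{T2} for $n=2$]
Let $t_j=\nabla\cdot u^{(j)}$. We require that $H\in\cG$, that $u^{(1)}$ is regular, and that $t_1\p_1t_2-t_2\p_1t_1\neq0$ at a fixed point. These conditions are open and dense, and the last makes $t_1,t_2$ linearly independent.

Put $\delta=\|H-\tilde H\|_{C^N}$. Lemma \ref{stab} and \eqref{diff} give $\|b\|_{C^1}+\|\nabla(at_j)\|_{C^0}\le C\delta$. So $\|at_j-c_j\|_{C^1}\le C\delta$ for some constants $c_j$. The identity
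\[
c_1t_2-c_2t_1=t_2(c_1-at_1)-t_1(c_2-at_2)
\]
and linear independence give $|c_1|+|c_2|\le C\delta$. By Lemma \ref{div}, $\|a\|_{C^0}\le C\delta$.

If $H=\tilde H$ and the second pair is only bounded, then $b=0$, and \eqref{diff} gives $at_j=c_j$. The same identity yields $c_j=0$, so $a=0$ almost everywhere.
\end{proof}

\subsection{Failure of uniqueness for one field in 2D}
In the plane $P_u$ is hyperbolic wherever the strain is not scalar, a fact exploited in \cite{BG}.

\begin{proof}[Proof of the second part of Theorem \ref{T2}]
Take a point of $\Ob$ farthest from a given point. After a rigid motion it is the origin, and $\Ob\subset\{x_2\ge c_0|x|^2\}$ with $c_0>0$. Apply Lemma \ref{jets} to $p=(x_1+c_1x_1^2,\,c_2x_2^2)$, with $c_1,c_2$ chosen so that $Lp(0)=0$. We obtain a solution $u$ with $\e(u)(0)=\operatorname{diag}(1,0)$ and $\e(u)_{12}=O(|x|^2)$.

Extend solutions across $\p\Omega$ by a continuous linear extension operator. Near $0$ let $y_1,y_2$ be first integrals of the two fields of eigenlines of $\e(u)$, with $y_1=x_1$ on $\{x_2=0\}$ and $y_2=x_2$ on $\{x_1=0\}$. Their gradients are eigenvectors. So in these coordinates $P_u$ is a nonvanishing multiple of $\p_{y_1}\p_{y_2}$ plus terms of lower order.

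The eigenlines are within $O(|x|^2)$ of the coordinate directions. Hence $y_2=x_2+O(|x|^3)$, and $y_2\ge c_0|x|^2/2$ on $\Ob$ near $0$. For some $0<\delta_1<\delta$, the square $\Sigma=\{|y_1|,|y_2|\le\delta\}$ therefore satisfies
\[
\nabla\cdot u\ne0\ \text{ on }\Sigma,\qquad y_2>\delta_1\ \text{ on }\Ob\cap\p\Sigma .
\]
These properties persist for all solutions near $u$, with their own coordinates. Let $u$ now denote any such solution.

Choose a nonzero $\varphi\in C_c^\infty((0,\delta_1))$ such that the points with $y_1=0$ and $y_2\in\operatorname{supp}\varphi$ lie in $\Omega$. Solve the Goursat problem
\[
P_ub=0\ \text{ in }\Sigma,\qquad b(0,y_2)=\varphi(y_2),\qquad b(y_1,\delta)=0 .
\]
Volterra iteration gives a unique smooth solution, and it vanishes for $y_2\ge\delta_1$. The field $2\nabla\cdot(b\e(u))$ is closed on $\Sigma$. So it equals $-\nabla\pi$ for a smooth $\pi$ which vanishes for $y_2\ge\delta_1$. Put $a=\pi/(\nabla\cdot u)$. Both $a$ and $b$ vanish near $\Ob\cap\p\Sigma$, and so extend by zero to smooth functions on $\Ob$. Then $u$ solves the system for $(\lambda+sa,\mu+sb)$. This pair is admissible for small $s$, and $b\not\equiv0$ in $\Omega$. Since $b$ vanishes on an open subset of $\Omega$ when $\delta$ is small, it is not a multiple of $\mu$.
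\end{proof}

\section{Recovery of the Lam\'e parameters in dimension three and higher}\label{S4}

\subsection{Recovery of $\mu$ for $n\ge3$}
Now $J=1$ and $H=u$. We use the polynomial fields
\begin{equation}\label{null}
h=(\zeta\cdot x)^m\theta,\qquad \zeta,\theta\in\C^n,\quad \zeta\cdot\zeta=\zeta\cdot\theta=0 .
\end{equation}
They are harmonic and divergence free, so $L_0h=0$ and (J2) applies.

\begin{lemma}\label{U3}
For $n\ge3$ the set $\cU$ is dense in $\cS$.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma \ref{crit1} at a bad triple with $x_0=0$. Since $\e(u)(0)$ is not scalar, it has a real eigenvector $z_1$ whose eigenvalue differs from that of $\xi_0$. Then $z_1\cdot\xi_0=0$ and $w_1\ne0$. Since $n\ge3$, we can choose $z_2$ independent of $z_1$ with $z_2\cdot\xi_0=0$.

The cone $\{\zeta\cdot\zeta=0\}$ is irreducible and spans $\C^n$. So it contains a $\zeta$ with $\zeta\cdot w_1\ne0$ and $\zeta\cdot\xi_0\ne0$. Put
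\[
Y=(\zeta\cdot w_1)z_2-(\zeta\cdot w_2)z_1 .
\]
Then $Y\ne0$ and $Y\cdot\xi_0=0$. A solution $v$ with leading term $(\zeta\cdot x)^{m+1}\theta$, where $\theta\cdot\zeta=0$, satisfies
\[
\Lambda_m(v)=\tfrac12(m+1)!\,(\zeta\cdot w_1)^{m-1}\big[(Y\cdot\zeta)(\theta\cdot\xi_0)+(Y\cdot\theta)(\zeta\cdot\xi_0)\big].
\]
Suppose that this vanishes for all such $\theta$. The choice $\theta=\zeta$ gives $Y\cdot\zeta=0$. Then $Y\cdot\theta=0$ whenever $\theta\cdot\zeta=0$, so $Y$ is a nonzero multiple of $\zeta$. This contradicts $Y\cdot\xi_0=0$ and $\zeta\cdot\xi_0\ne0$.
\end{proof}

It remains to remove the kernel. The point is that $P^0$ leaves only $n$ Taylor coefficients of $f(v)$ free in each degree, while the number of solutions $v$ that obstruct \eqref{range} grows with the degree.

\begin{theorem}\label{G3}
For $n\ge3$ the set $\cG$ is open and dense in $\cS$.
\end{theorem}

\begin{proof}
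Suppose not, and take $u,f_0,\eta$ from Lemma \ref{crit2}, with $x_0=0$. After an orthogonal change of coordinates, $\e_0=\e(u)(0)=\operatorname{diag}(\kappa_1,\dots,\kappa_n)$ with distinct $\kappa_i$, and $\eta_1\ne0$. Then
\[
(P^0\phi)_{il}=(\kappa_l-\kappa_i)\p_i\p_l\phi .
\]
The homogeneous polynomials of degree $j$ annihilated by $P^0$ are thus spanned by $x_1^j,\dots,x_n^j$. Moreover $QP^0=0$, where
\[
QF=\kappa_1\p_1F_{23}+\kappa_2\p_2F_{31}+\kappa_3\p_3F_{12}.
\]

In \eqref{null} take $\zeta\in\C^3\times\{0\}$ and $\theta=\zeta\times\e_0\zeta$, the cross product being taken in $\C^3$. Then $\zeta\times\theta=(\zeta\cdot\e_0\zeta)\zeta$. Since $\nabla\cdot h=0$, we have $d(\sigma_0(h)\eta)=\mu(0)\p_\eta dh$, and so
\begin{equation}\label{Q}
Q\,d\big(\sigma_0(h)\eta\big)=\mu(0)\,m(m-1)(m-2)(\zeta\cdot\eta)(\zeta\cdot\e_0\zeta)^2(\zeta\cdot x)^{m-3}.
\end{equation}
The product $(\zeta\cdot\eta)(\zeta\cdot\e_0\zeta)$ has finitely many zeros on the irreducible conic $\{\zeta\cdot\zeta=0\}\subset\mathbb{CP}^2$. Choose distinct points $\zeta_1,\zeta_2,\dots$ of the conic where it is nonzero, with corresponding vectors $\theta_l$. For $m\ge3$ let
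\[
E_m=\operatorname{span}\{(\zeta_l\cdot x)^m\theta_l:1\le l\le m-2\}.
\]
The $m-2$ polynomials $(\zeta_l\cdot x)^{m-3}$ are linearly independent. To see this, restrict them to a plane on which the linear forms remain pairwise nonproportional, and use a Vandermonde determinant. By \eqref{Q}, $\dim E_m=m-2$ and
\begin{equation}\label{inj}
Q\,d\big(\sigma_0(h)\eta\big)\ne0\qquad\text{for all }h\in E_m\setminus0 .
\end{equation}

Fix an integer $T\geq3$ with $(T-1)(T-2)/2>nT$. For each basis element of $E_3,\dots,E_T$ choose a solution with that leading term. These solutions span a space $E$ of dimension $(T-1)(T-2)/2$, and the leading term of every nonzero $v\in E$ lies in some $E_m\setminus0$. By the choice of $T$, there is a nonzero $v\in E$ such that the Taylor coefficients of $\phi=f(v)$ at all the monomials $x_i^j$, $1\le i\le n$, $0\le j<T$, vanish. Let $h\in E_m$ be its leading term.

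By \eqref{range} and \eqref{lead}, $P_u\phi=O(|x|^{m-2})$. Suppose that $\phi$ has a nonzero leading term $\phi_j$ of degree $j<m$. Then $P^0\phi_j=0$; this is trivial for $j\le1$ and follows from \eqref{lead} otherwise. So $\phi_j$ is a combination of the $x_i^j$, and hence is zero by the choice of $v$, a contradiction. Therefore $\phi=\phi_m+O(|x|^{m+1})$, where $\phi_m$ may be zero, and
\[
2P^0\phi_m=-d\big(\sigma_0(h)\eta\big).
\]
Applying $Q$ contradicts \eqref{inj}.
\end{proof}

\subsection{Recovery of $\lambda$ for $n\ge3$}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $G$ be the set of boundary values of the regular solutions in $\cG$. It is open and dense by Theorem \ref{G3} and Lemma \ref{div}. All the assertions about $\mu$ are in Lemma \ref{stab}. Put $t=\nabla\cdot u$.

If $\tilde u=u$, then $b=0$ and \eqref{diff} reduces to $at=\text{const}$. When $t$ has a zero, the boundedness of $a$ forces the constant to vanish, and $a=0$ almost everywhere. When $t$ has no zero, every constant is possible. This proves (1).

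Suppose that $t$ has a zero. Then $at$ has a zero, and Lemma \ref{div} and \eqref{diff} give
\[
\|a\|_{C^0}\le C\|at\|_{C^1}\le C\|\nabla(at)\|_{C^0}\le C\big(\|R\|_{C^0}+\|b\|_{C^1}\big).
\]
This proves \eqref{main}.

For \eqref{int}, choose a smooth connected $\Omega''$ with $\Omega'\Subset\Omega''\Subset\Omega$ which contains a zero of $t$. The function $at$ vanishes on the nonempty smooth hypersurface $\{t=0\}\cap\Omega''$. Hardy's inequality across this hypersurface and Poincar\'e's inequality give
\[
\|a\|_{L^2(\Omega')}\le C\|at\|_{H^1(\Omega'')}\le C\|\nabla(at)\|_{L^2(\Omega'')}\le C\big(\|R\|_{L^2}+\|b\|_{H^1(\Omega'')}\big).
\]
Now apply Lemma \ref{stab} on $\Omega''$.

Finally, for $g\in G$ the function $t$ has a zero exactly when it changes sign, which is an open condition. If $\int_{\p\Omega}g\cdot\nu=0$, then $t$ changes sign or vanishes identically. In the second case we can add an arbitrarily small solution whose divergence changes sign, by (J1). The density of $G$ gives the last assertion.
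\end{proof}

For $n\ge3$, the first part of Theorem \ref{T2} follows from the proof in Section \ref{lam}, with the condition $H\in\cG$ replaced by $u^{(1)}\in\cG$.

\section{Recovery of $C^{1,\alpha}$ parameters from $n+1$ fields}\label{S5}

Now $\lambda,\mu\in C^{1,\alpha}(\Ob)$, $\cS\subset C^{2,\alpha}(\Ob)$ and $J=n+1\ge3$. Write $t_j=\nabla\cdot u^{(j)}$, $\e_j=\e(u^{(j)})$ and $w=(a,b)$. The equations \eqref{diff} read
\[
\mathcal Aw:=A_1(x)\nabla w+A_0(x)w=R,
\]
where $R=(R_j)_j$ and
\[
A_1(X,Y)=(t_jX+2\e_jY)_j,\qquad A_0(a,b)=(a\nabla t_j+2b\,\nabla\cdot\e_j)_j .
\]

\begin{lemma}\label{rank}
Fix $x_*\in\Omega$. For $H$ in an open dense subset of $\cS^J$:
\begin{enumerate}
\item $A_1(x)$ is injective for every $x\in\Ob$;
\item the kernel of $(X,Y,a,b)\mapsto A_1(x_*)(X,Y)+A_0(x_*)(a,b)$ is zero if $k\ne0$, and is spanned by $(\nabla\lambda,\nabla\mu,\lambda,\mu)(x_*)$ if $k=0$.
\end{enumerate}
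\end{lemma}

\begin{proof}
By (J1) and Lemma \ref{gen}, the $n+1$ functions $t_j$ have no common zero for $H$ in an open dense set $\mathcal O$. For such $H$, any unit vector $(X,Y)$ in the kernel of $A_1(x)$ has $Y\ne0$. The map $S\mapsto SY$ from traceless symmetric matrices to $\R^n$ is then onto. By (J1), $F=(t_jX+2\e_jY)_{j\le3}\in\R^{3n}$ has surjective derivative in $H$. Lemma \ref{gen} on $\Ob\times S^{2n-1}$ proves (1).

When $k=0$, the vector named in (2) always lies in the kernel. So in both cases (2) says that one of the minors of a fixed size is nonzero, and it suffices to give one example. At $x_*$, which we take as the origin, prescribe $\e_1=I$ and $\e_2=\operatorname{diag}(1,\dots,1,1-n)$.

For any $Y_0\in\R^n$, adding fields $x_l^2e_i$ with $i\neq l$ to $\frac12x_1^2e_1$ gives a homogeneous quadratic field $h$ with $\nabla(\nabla\cdot h)=e_1$ and $2\nabla\cdot\e(h)=Y_0$. If $k\ne0$, take $Y_0=e_2$ and $p=h-k^{-2}(\lambda(0)e_1+\mu(0)e_2)$. If $k=0$, take $Y_0=-\lambda(0)e_1/\mu(0)$ and $p=h$. In both cases $Lp(0)=0$. Let $u^{(3)}$ have the $2$-jet of $p$.

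The third equation for the kernel is $ae_1+bY_0=0$. It forces $(a,b)=0$ if $k\ne0$, and $(a,b)\in\R(\lambda,\mu)(0)$ if $k=0$. The second equation then determines $Y$, and the first determines $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $H$ as in Lemma \ref{rank}. The matrix $B=(A_1^TA_1)^{-1}A_1^T$ is of class $C^1$ on $\Ob$, and
\begin{equation}\label{grad}
\nabla w=B\mathcal Aw-BA_0w .
\end{equation}
This holds in $H^{-1}$ for every $w\in L^2$.

If $w\in L^2$ and $\mathcal Aw=0$, repeated use of \eqref{grad} and Sobolev embedding gives $w\in C^1(\Ob)$. By part (2) of the lemma, $w(x_*)=0$ if $k\neq0$. If $k=0$, the same is true after subtracting a multiple of $(\lambda,\mu)$. Integrating \eqref{grad} along paths, we conclude that $\mathcal Aw=0$ has no nonzero solution with $b$ normalized.

From \eqref{grad} and \eqref{necas},
\[
\|w\|_{C^1}\le C\big(\|\mathcal Aw\|_{C^0}+\|w\|_{C^0}\big),\qquad
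\|w\|_{L^2}\le C\big(\|\mathcal Aw\|_{H^{-1}}+\|BA_0w\|_{H^{-1}}+\|w\|_{H^{-1}}\big).
\]
The terms without $\mathcal A$ are compact with respect to the norms on the left, so they can be dropped when $b$ is normalized. Under the respective hypotheses, $\|R\|_{C^0}\le C\|H-\tilde H\|_{C^2}$ and $\|R\|_{H^{-1}}\le C\|H-\tilde H\|_{H^1}$. This proves \eqref{r1} and \eqref{r2}.

Now let $J\le n$. By (J1), choose $H$ with $t_j(x_*)=0$ and $\nabla t_j(x_*)=e_j$. For all nearby $H$, the $t_j$ have a common zero $x'\in\Omega$. Take $\tilde\mu=\mu$ and $\tilde\lambda=\lambda-a$, where $a\ne0$ is smooth and supported in $B_\delta(x')$. Take $\|a\|_{L^\infty}$ so small that $\tilde L:H^1_0\to H^{-1}$ has an inverse bounded independently of $\delta$. If $\tilde H$ has the same boundary values as $H$, then \eqref{diff} gives
\[
\|H-\tilde H\|_{H^1}\le C\sum_j\|at_j\|_{L^2}\le C\delta\|a\|_{L^2}.
\]
Letting $\delta\to0$ shows that \eqref{r2} fails.
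\end{proof}

\end{document}
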